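# How many measurements does randomized blind deconvolution via nuclear norm minimization need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the recovery of a filter from a known $K$-dimensional subspace and of a randomly encoded message of length $N$ from their circular convolution of length $L$. Existing guarantees for nuclear norm minimization require $L$ to exceed $K+N$ by a factor of at least $\log^3L$, whereas experiments suggest that a constant factor suffices. We show that the truth lies in between and determine it. For $N\asymp K$ and bounded coherence, the worst-case threshold is sharp. It equals $K\log K/\log\log K$ over all maximally incoherent subspaces and $4K\log K/(\log\log K)^2$ for short filters. Above it, recovery is robust against adversarial noise. Below it, the program can fail even without noise. We also prove that convex blind demixing of $r$ incoherent signals succeeds from $O(K(r+\log L)+rN)$ measurements, which is the optimal order once $r\ge\log L$. In this regime the messages are recovered with an error that is linear in the noise level and free of dimension factors.

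## 1 Introduction

In randomized blind deconvolution one observes the circular convolution $w\circledast x\in\mathbb C^L$ of two unknown vectors. The filter $w$ lies in a fixed subspace of dimension $K$, and $x$ is a Gaussian encoding of a message of length $N$. Ahmed, Recht and Romberg [ARR14] wrote these data as linear measurements $\mathcal A(X_0)$ of a rank-one matrix. Given $y=\mathcal A(X_0)+e$ with $\|e\|_2\le\tau$, they proposed the program
$$\text{minimize }\|X\|_*\quad\text{subject to }\|\mathcal A(X)-y\|_2\le\tau. \tag{1.1}$$

For incoherent signals and $\tau=0$, the program returns $X_0$ once $L$ exceeds $K+N$ by three or four logarithmic factors [ARR14, JKS18]. At this rate, Kostin, Krahmer and Stöger [KKS23] proved that every minimizer $\hat X$ obeys
$$\|\hat X-X_0\|_F\lesssim(\log L)^{1/4}\sqrt{\|X_0\|_F\,\tau}\qquad\text{for }\tau\le\|X_0\|_F. \tag{1.2}$$
On the other hand, the phase diagrams in [ARR14] suggest that a small multiple of $K+N$ is enough. To our knowledge, no superlinear lower bound for the program was known in the incoherent case. This leaves open how many measurements it really needs. The following result answers this question, including the leading constant.

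**Theorem 3.2 (informal).** *Let $N\asymp K$, and consider filters of bounded coherence. For short filters, the smallest number of measurements that guarantees recovery is*
$$(4+o(1))\frac{K\log K}{(\log\log K)^2}.$$
*For the worst maximally incoherent subspace it is $(1+o(1))K\log K/\log\log K$. Above these thresholds (1.2) holds. Below them, $X_0$ need not be a minimizer even when $\tau=0$.*

The obstruction comes from *fades*, by which we mean groups of frequencies on which the transmitted codeword is unusually small. A dual certificate must be large on a fade, and this conflicts with the bound on its spectral norm. The deepest fade therefore decides the outcome.

### 1.1 Organisation of the paper and our contribution

Section 2 describes the model and earlier work. Section 3 contains three theorems and reduces them to lemmas, which are proved in Section 4. Section 5 lists open problems.

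Besides the sharp thresholds, we prove a nonasymptotic guarantee for every subspace and any number of users. It gives a robustness bound of the type (1.2) for blind demixing, as asked for in [KKS23]. We also show that its dependence on the coherence of the filter is necessary.

## 2 Background and related work

### 2.1 Blind deconvolution and demixing

We use the Fourier-domain model of [JKS18, KKS23], with $r$ users who share one filter subspace. Blind deconvolution is the case $r=1$.

Let $B\in\mathbb C^{L\times K}$ satisfy $B^*B=I$ and have rows $b_\ell^*$. Let $c_{i\ell}\sim\mathcal{CN}(0,I_N)$ be independent. For a tuple $X=(X_1,\dots,X_r)$ of $K\times N$ matrices, put
$$\mathcal A(X)_\ell=\sum_{i=1}^r b_\ell^*X_ic_{i\ell},\qquad \|X\|_*=\sum_i\|X_i\|_*,\qquad\|X\|_F^2=\sum_i\|X_i\|_F^2 .$$
The ground truth $X_0=(\nu_ih_im_i^*)_i$ is independent of the $c_{i\ell}$. Here $h_i,m_i$ are unit vectors, $\nu_i>0$, and $\nu=\max_i\nu_i$. The coherence parameters and the oversampling ratio are
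$$\mu_{\max}^2=\frac LK\max_\ell\|b_\ell\|_2^2,\qquad \mu_h^2=\frac Lr\max_\ell\sum_i|b_\ell^*h_i|^2,\qquad \rho=\frac{L}{\mu_{\max}^2K}.$$
All three are at least $1$. Two subspaces with $\mu_{\max}=1$ are of particular interest.

* **Short filters** have $K$ consecutive taps. After centering the taps, $B_{\ell k}=L^{-1/2}e^{2\pi ik\ell/L}$ with $-K/2<k\le K/2$.
* **Comb filters** have $K$ equally spaced taps. Here $K$ divides $L$, and the range of $B$ consists of the $K$-periodic vectors.

### 2.2 Nuclear norm minimization

Convex blind demixing was first analyzed in [LS17], at a rate quadratic in $r$. Jung, Krahmer and Stöger [JKS18] obtained exact recovery with probability $1-O(L^{-\omega})$ from
$$L\gtrsim_\omega r\big(\mu_{\max}^2K\log(\mu_{\max}^2K)+\mu_{h,\omega}^2N\big)\log^3L \tag{2.1}$$
measurements. The parameter $\mu_{h,\omega}\ge\mu_h$ depends on a partition of the measurements. The bound (1.2) assumes (2.1) with $r=1$.

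Krahmer and Stöger [KS21] proved approximate recovery with two logarithmic factors. They also showed that feasible points preferred to $X_0$ can amplify small noise by a dimension factor. Random noise is treated in [CFWY23], and a nonconvex method with two logarithmic factors in [LLSW19]. For matrix completion, the superfluous logarithm was recently removed in [Har26, Y+26].

### 2.3 Proof methods

The exact recovery results for blind deconvolution cited above for (1.1) use the golfing scheme [Gro11]. We estimate a weighted $\ell_1$-norm of $\mathcal A(H)$ instead. The norm $\sum_\ell\|H^*b_\ell\|_2$ already appears in [KS21]. We control the fluctuations by Talagrand's device for subspaces of $L_1$ [Tal90], see also [CP15]: apply the contraction principle, then project the random signs onto the subspace. Our weights come from an iteration of Rubio de Francia type.

The lower bound for comb filters is analogous to the missed-row argument of [CT10]. The one for short filters uses the Dolph–Chebyshev window [Dol46].

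We use the following standard facts.

**(F1)** For bounded $T\subset\mathbb R^L$ and independent random signs $\varepsilon_\ell$, one has $\mathbb E\sup_{t\in T}\sum\varepsilon_\ell|t_\ell|\le\mathbb E\sup_{t\in T}\sum\varepsilon_\ell t_\ell$ [LT91, proof of Theorem 4.12].

**(F2)** A $\lambda$-Lipschitz function of a standard complex Gaussian vector exceeds its mean by $t$ with probability at most $e^{-t^2/\lambda^2}$. If $G$ is a standard Gaussian $p\times q$ matrix, then $\mathbb E\|DG\|\lesssim\|D\|_F+\sqrt q\|D\|$ for every fixed $D$. If $q\le cp$, its singular values lie in $[\sqrt p/2,2\sqrt p]$ with probability at least $1-2e^{-cp}$. See [Ver18].

**(F3)** If $F$ is entire, of exponential type at most $\sigma$, and bounded on $\mathbb R$, then for $R>0$
$$\log|F(iR)|\le\sigma R+\frac R\pi\int_{\mathbb R}\frac{\log|F(w)|}{w^2+R^2}\,dw,$$
see [Boa54, Chapter 6]. If $f$ is a trigonometric polynomial of type at most $\sigma$, Bernstein's inequality $\|f'\|_{L^1}\le\sigma\|f\|_{L^1}$ holds over a period.

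### 2.4 Notation

Products of vectors are entrywise, and $\langle v,w\rangle=v^*w$. The restriction of $v$ to an index set $J$ is $v_J$. Indices $\ell$ are taken modulo $L$. We write
$$V=\operatorname{range}B,\quad P=BB^*,\quad u_i=Bh_i,\quad g_{i\ell}=m_i^*c_{i\ell},\quad Q_i=I-m_im_i^*,\quad HQ=(H_iQ_i)_i,$$
and drop $i$ when $r=1$. The $g_{i\ell}$ are independent $\mathcal{CN}(0,1)$ variables, independent of the vectors $Q_ic_{i\ell}$. Note that
$$|P_{\ell k}|\le1/\rho,\qquad\sum_k|P_{\ell k}|^2=P_{\ell\ell}\le1/\rho. \tag{2.2}$$
The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless a dependence is indicated.

## 3 Main results

**Theorem 3.1.** *Assume $L\ge Cr\big(\mu_{\max}^2K+\mu_h^2(N+\log r)\big)$. With probability at least $1-e^{-c\rho}-e^{-cL/(r\mu_h^2)}$, the following holds for all $\tau\ge0$, all $\|e\|_2\le\tau$ and all minimizers $\hat X$ of (1.1).*

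*(a) One has*
$$\|\hat X-X_0\|_F\lesssim\big(\nu\sqrt r\,\tau\big)^{1/2}+\sqrt r\,\tau+\nu e^{-c\rho}.$$

*(b) If also $L\ge C\mu_{\max}^2K\log L$, the term $\nu e^{-c\rho}$ can be omitted, so that recovery is exact for $\tau=0$. Moreover,*
$$\sum_{i=1}^r\Big(\|\hat X_iQ_i\|_*+|h_i^*\hat X_im_i-\nu_i|\Big)\lesssim\sqrt r\,\tau. \tag{3.1}$$

For $r=1$ we have $\mu_h^2\le\mu_{\max}^2K$. Hence
$$L\gtrsim\omega\mu_{\max}^2K\log L+\mu_h^2N$$
suffices with probability $1-2L^{-\omega}$, which removes the factor $\log^3L$ from (2.1). For $r\ge\log L$ and bounded coherence, the requirement is $L\gtrsim r(K+N+\log r)$. This matches the $r(K+N-1)$ degrees of freedom whenever $\log r\lesssim K+N$.

Inequality (3.1) shows that the instability of [KS21] does not affect the message. Let $r=1$, and let $\hat m$ be a leading right singular vector of $\hat X$. Then $\|\hat X\|\,\|Q\hat m\|_2\le\|\hat XQ\|\lesssim\tau$ and $\|\hat X\|\ge\nu-C\tau$. Therefore $\sin\angle(\hat m,m)\lesssim\tau/\nu$.

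For the next theorem, let $r=1$, fix $\mu\ge1$, and consider sequences of problems with
$$K\to\infty,\qquad K/\mu\le N\le\mu K,\qquad\mu_{\max},\mu_h\le\mu. \tag{3.2}$$
Recovery *succeeds* if, with probability tending to one,
$$\|\hat X-X_0\|_F\le C_\mu(\log K)^{1/4}\sqrt{\nu\tau}$$
for all $\tau$, all $\|e\|_2\le\tau$ and all minimizers. It *fails* if, with probability tending to one, $X_0$ is not a minimizer of (1.1) for $\tau=0$.

**Theorem 3.2 (Sharp thresholds).** *Assume (3.2) and fix $\varepsilon\in(0,1)$.*

*(i) For every $B$, recovery succeeds if*
$$L\ge(1+\varepsilon)\,\mu_{\max}^2\frac{K\log K}{\log\log K}.$$
*For comb filters, it fails for every $h$ if $L\le(1-\varepsilon)K\log K/\log\log K$.*

*(ii) For short filters, recovery succeeds if*
$$L\ge(4+\varepsilon)\frac{K\log K}{(\log\log K)^2}.$$
*It fails if $L\le(4-\varepsilon)K\log K/(\log\log K)^2$, provided that*
$$\liminf_{K\to\infty}\sum_{|k|\le\delta K}|h_k|^2>0\quad\text{for every }\delta>0. \tag{3.3}$$

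Condition (3.3) asks for some energy near the central tap. It holds for a pure delay at that tap, and for filters with taps of equal modulus, such as Rudin–Shapiro sequences. For these filters, no constant multiple of $K+N$ gives exact recovery. By Theorem 3.1(a), however, the error at such a multiple is exponentially small in $L/K$. An experiment with a fixed tolerance will therefore see a linear transition.

Our last theorem concerns unbounded coherence. For short filters, put $n=\lceil K/2\rceil$ and define a smoothed version of $\mu_h$ by
$$\tilde\mu(h)=\max_{t}\Big|\sum_{|k|<n}\big(1-\tfrac{|k|}n\big)h_ke^{2\pi ikt/L}\Big|.$$

**Theorem 3.3.** *Consider short filters with $K\ge2$, and let $\tau=0$.*

*(a) If $L\le cKN$, then $X_0$ is a minimizer with probability at most*
$$C\sqrt{L/(\tilde\mu(h_1)^2N)}+2Le^{-cN}.$$

*(b) Let the $h_i$ be independent and uniform on the unit sphere. Let $K\to\infty$ with $K\le N$ and $rN\le K^\mu$ for a fixed $\mu$. If $L\ge C_\mu(r+\log K)N$, then $X_0$ is the unique minimizer with probability tending to one. If $L=o(N\log K)$, it is a minimizer with probability tending to zero.*

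If $h$ is the normalized indicator of $\{|k|\le j\}$ with $j<n$, then $\mu_h^2=2j+1$ and $\tilde\mu(h)\ge\mu_h/2$. So the term $\mu_h^2N$ in Theorem 3.1 cannot be improved. Part (b) concerns the Gaussian filters used in experiments. Together with the count of degrees of freedom, it identifies $(r+\log K)N$ as their exact order.

### 3.1 Proof of Theorem 3.1

We begin with a variant of the descent cone estimates in [KKS23].

**Lemma 3.4.** *Let $\|X_0+H\|_*\le\|X_0\|_*$. Put $d=\sum_i|h_i^*H_im_i|$ and $M_i=(I-h_ih_i^*)H_iQ_i$. Then $\|M\|_*\le d$ and $\|H\|_F^2\le4\nu d+d^2$. If $r=1$, then $\|H\|_F^2\le2\nu d$.*

Next we choose weights. By (2.2), the symmetric matrix $\Pi_{\ell k}=\rho|P_{\ell k}|^2$ has row and column sums at most one. Define $\beta\in(0,\infty)^L$ by
$$\beta^2=\sum_{j\ge0}2^{-j}\Pi^jv,\qquad v_\ell=\frac rL+\sum_i|u_{i\ell}|^2 .$$
Then
$$\beta^2\ge v,\qquad\|\beta\|_2^2\le4r,\qquad\|\beta\|_\infty^2\le\frac{4r\mu_h^2}L,\qquad\sum_k|P_{\ell k}|^2\beta_k^2\le\frac2\rho\beta_\ell^2. \tag{3.4}$$
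Set
$$|H|_\ell=\Big(\sum_i\|H_i^*b_\ell\|_2^2\Big)^{1/2},\qquad\Phi(H)=\sum_\ell\beta_\ell|H|_\ell .$$
Note that $\sum_\ell|H|_\ell^2=\|H\|_F^2$.

**Lemma 3.5.** *Under the first assumption of Theorem 3.1, and with the probability stated there, all $H$ satisfy*
$$\sum_\ell\beta_\ell|\mathcal A(H)_\ell|\ge\tfrac12\Phi(H)-\tfrac1{20}\|HQ\|_*-e^{-c\rho}\|H\|_F .$$

Let $H=\hat X-X_0$. Since $X_0$ is feasible, Lemma 3.4 applies and $\|\mathcal A(H)\|_2\le2\tau$. The identity $H_i^*h_i=\sum_\ell u_{i\ell}H_i^*b_\ell$ and the Cauchy–Schwarz inequality in $i$ give
$$d\le\sum_i\|H_i^*h_i\|_2\le\Phi(H),\qquad \|HQ\|_*\le\sum_i\|H_i^*h_i\|_2+\|M\|_*\le2\Phi(H). \tag{3.5}$$
The left side in Lemma 3.5 is at most $2\tau\|\beta\|_2\le4\sqrt r\,\tau$. Hence
$$\Phi(H)\le10\sqrt r\,\tau+3e^{-c\rho}\|H\|_F. \tag{3.6}$$
By Lemma 3.4 and (3.5), $\|H\|_F\le2\sqrt{\nu\Phi(H)}+\Phi(H)$. Insert (3.6) and use $2\sqrt{ab}\le a/4+4b$ to absorb the terms containing $\|H\|_F$. This proves (a).

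For (b), observe that $\Phi(H)\ge L^{-1/2}\|H\|_F$. If $\rho\ge C\log L$, the last term of (3.6) is therefore at most $\Phi(H)/2$. Thus $\Phi(H)\le20\sqrt r\,\tau$, and (b) follows from (3.5) and Lemma 3.4. ∎

### 3.2 Proof of Theorem 3.2

**Success.** We measure the depth of the fades by
$$\Lambda=\sup_{0\ne f\in V}\frac{\|f\|_1}{\|gf\|_1}.$$

**Lemma 3.6.** *Let $r=1$, $\mu_h\le\mu$, $\lambda\ge1$ and $L\ge C\mu^6\lambda^2(K+N)$. Condition on any $g$ with $\Lambda\le\lambda$. With probability at least $1-Ce^{-c(K+N)}$, all minimizers satisfy $\|\hat X-X_0\|_F^2\le10\mu\lambda\nu\tau$, for all $\tau$ and $\|e\|_2\le\tau$.*

The next two lemmas give the upper tail of $\Lambda$, with sharp constants in the exponent.

**Lemma 3.7.** *For every $B$, every $\delta\in(0,1)$ and every $x>0$,*
$$\mathbb P(\Lambda^2>e^x)\le C_\delta L\exp\big(-(1+\delta)^{-3}\rho x+C_\delta\rho\big).$$

**Lemma 3.8.** *Consider short filters. Let $\delta\in(0,1)$, $K\ge K_0(\delta)$ and $1\le s\le\min\{\log K,\log(\rho/7)\}$. Then*
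$$\mathbb P(\Lambda>4e^s)\le L\exp\big(-(1-\delta)\rho s^2+C_\delta\rho s\big).$$

If $\rho\ge C\log L$, success follows from (3.1) and Lemma 3.4. Otherwise $L\le C_\mu K\log K$, so $\log L=(1+o(1))\log K$.

For (i), apply Lemma 3.7 with $x=(1-\delta)\log\log K$. For (ii), apply Lemma 3.8 with $s=\frac{1-\delta}2\log\log K$. If $\delta$ is small in terms of $\varepsilon$, both probability bounds tend to zero. In both cases we may therefore take $\lambda^2=16(\log K)^{1-\delta}$. This is $o(L/(K+N))$, so Lemma 3.6 applies and proves success.

**Failure.** Suppose $X_0$ is a minimizer for $\tau=0$. By convex duality, some $Y=\sum_\ell z_\ell b_\ell c_\ell^*$ is a subgradient of the nuclear norm at $X_0$. In particular, $Ym=h$ and $\|Y\|\le1$. Multiplying from the left by $f^*B$ gives
$$|\langle f,u\rangle|\le\sum_\ell|f_\ell g_\ell z_\ell|,\qquad\Big\|\sum_\ell\bar z_\ell f_\ell c_\ell\Big\|_2\le\|f\|_2\qquad\text{for all }f\in V. \tag{3.7}$$

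For comb filters, take $f=\mathbf 1_J$, where $J$ is a residue class modulo $K$. It has $\rho\le\log K$ elements. By (F2), with probability tending to one, the second inequality in (3.7) implies $\|z_J\|_2\le2\sqrt{\rho/N}$ for all $J$.

The vector $u$ is constant on each class. Since $\|u\|_2=1$ and $\mu_h\le\mu$, it satisfies $|u_\ell|^2\ge1/(2L)$ on at least $K/(2\mu^2)$ classes. On each of these, the first inequality in (3.7) forces
$$\|g_J\|_2^2\ge N/(8K)\ge1/(8\mu).$$
The classes violate this independently, each with probability at least
$$\big(1-e^{-1/(8\mu\rho)}\big)^\rho\ge(16\mu\rho)^{-\rho}\ge K^{-(1-\varepsilon)}$$
for large $K$. So some class violates it with probability tending to one. This completes the proof of (i).

For short filters, $\rho=L/K$. Let $I_0=\{\ell\in\mathbb Z:|\ell|\le\rho/2\}$ and $\bar\rho=|I_0|\in[\rho/2,2\rho]$. Partition the indices into the blocks
$$I_j=(j\bar\rho+I_0)\cap(-L/2,L/2].$$

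**Lemma 3.9.** *Consider short filters with $r=1$, $K\ge2$ and $L\le cKN$. With probability at least $1-2Le^{-cN}$ the following holds. If $X_0$ is a minimizer for $\tau=0$, then*
$$|\langle f,u\rangle|\le C\sqrt{\rho/N}\sum_j\|(gf)_{t+I_j}\|_2\qquad\text{for all }f\in V\text{ and all }t. \tag{3.8}$$

**Lemma 3.10.** *Assume (3.2), (3.3) and $\rho\le(4-\varepsilon)\log K/(\log\log K)^2$. Then (3.8) is violated with probability tending to one.*

These two lemmas complete the proof of (ii). ∎

### 3.3 Proof of Theorem 3.3

For $1\le q\le n=\lceil K/2\rceil$, the normalized Fejér kernel
$$\phi_q(\ell)=\Big(\frac{\sin(\pi q\ell/L)}{q\sin(\pi\ell/L)}\Big)^2=\frac1q\sum_{|k|<q}\Big(1-\frac{|k|}q\Big)e^{2\pi ik\ell/L}$$
belongs to $V$. Elementary bounds for the sine give
$$0\le\phi_q\le1,\qquad \sum_\ell\phi_q(\ell)=\frac Lq,\qquad\phi_q\ge\frac4{\pi^2}\text{ on }I_0,\qquad\phi_q\le\Big(\frac{2K}{qj}\Big)^2\text{ on }I_j,\ j\neq0. \tag{3.9}$$

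(a) If $X_0$ is a minimizer, then freezing the other users shows that its first component solves the single-user problem. So we may assume $r=1$. Take $f=\phi_n(\cdot-t)$, where $t$ attains the maximum in $\tilde\mu(h)$. Then $|\langle f,u\rangle|\ge\rho\tilde\mu(h)/\sqrt L$. By (3.9), the sum in (3.8) has expectation at most $C\sqrt\rho$. Lemma 3.9 and Markov's inequality give the claim.

(b) For fixed $\ell$, the variables $L|u_{i\ell}|^2$ are independent and have bounded subexponential norm. Bernstein's inequality and a union bound give $r\mu_h^2\lesssim r+\log L$ with probability at least $1-1/L$. Success now follows from Theorem 3.1(b).

For failure, write $h_1=\xi/\|\xi\|_2$ with $\xi$ standard Gaussian. The process
$$\Xi_t=\operatorname{Re}\sum_{|k|<n}\big(1-\tfrac{|k|}n\big)\xi_ke^{2\pi ikt/L}$$
has variance at most $K$. If $t,t'$ have cyclic distance at least $4\rho$, then for large $K$
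$$\mathbb E(\Xi_t-\Xi_{t'})^2\ge\frac14\sum_{|k|\le n/2}\Big(1-\cos\frac{2\pi k(t-t')}L\Big)\ge\frac14\Big(n-1-\frac K8\Big)\ge cK .$$
There are at least $cK$ indices with this mutual separation. Sudakov's inequality [Ver18] and (F2) give $\tilde\mu(h_1)^2\ge c\log K$ with probability tending to one. Now apply (a). ∎

## 4 Proof of auxiliary results

### 4.1 Proof of Lemma 3.4

Put $d_i=|h_i^*H_im_i|$ and $t_i=\|X_{0,i}+H_i\|_*-\nu_i$. Deleting the off-diagonal blocks of a matrix does not increase its nuclear norm. Hence $t_i\ge-d_i+\|M_i\|_*$.

Since $\sum_it_i\le0$, this gives $\|M\|_*\le d$ and $\sum_i(t_i)_+\le d$. If $r=1$, then $(t_1)_+=0$. Finally,
$$\|H_i\|_F^2=\|X_{0,i}+H_i\|_F^2-\nu_i^2-2\nu_i\operatorname{Re}h_i^*H_im_i\le2\nu_i(t_i)_++(t_i)_+^2+2\nu_id_i .$$
Summing over $i$ proves the lemma. ∎

### 4.2 Proof of Lemma 3.5

Put $\eta=1/140$ and $\kappa=e^{-\eta^2\rho/32}$. Let $\mathcal B$ be the unit ball of the norm $\Phi(H)+\|HQ\|_*+\kappa\|H\|_F$. Since $\mathcal A(H)_\ell\sim\mathcal{CN}(0,|H|_\ell^2)$, the random variable
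$$\Delta=\sup_{H\in\mathcal B}\Big[\frac{\Phi(H)}{\sqrt\pi}-\sum_\ell\beta_\ell|\operatorname{Re}\mathcal A(H)_\ell|\Big]$$
is the supremum of a centered process. As $1/\sqrt\pi-1/20>1/2$, it suffices to show that $\Delta\le7\eta=1/20$.

By symmetrization, (F1) and the symmetry of the $c_{i\ell}$,
$$\mathbb E\Delta\le2\,\mathbb E\sup_{H\in\mathcal B}\Big|\sum_\ell\beta_\ell\mathcal A(H)_\ell\Big| .$$
Let $f_i=BH_im_i\in V$. Then $b_\ell^*H_ic_{i\ell}=g_{i\ell}f_{i\ell}+b_\ell^*H_iQ_ic_{i\ell}$, and
$$\sum_\ell\beta_\ell g_{i\ell}f_{i\ell}=\langle P(\beta\bar g_i),f_i\rangle .$$
Define $\Gamma_\ell^2=\sum_i|P(\beta\bar g_i)_\ell|^2$ and $G_i=\sum_\ell\beta_\ell b_\ell c_{i\ell}^*$. Since $\sum_i|f_{i\ell}|^2\le|H|_\ell^2$, we obtain
$$\Big|\sum_\ell\beta_\ell\mathcal A(H)_\ell\Big|\le\sum_\ell\Gamma_\ell|H|_\ell+\max_i\|G_i\|\,\|HQ\|_* . \tag{4.1}$$
On $\mathcal B$, the right side is at most
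$$\eta+\kappa^{-1}\|(\Gamma-\eta\beta)_+\|_2+\max_i\|G_i\| .$$

By (3.4), $\Gamma_\ell/\beta_\ell$ is stochastically dominated by $\sqrt{2/\rho}\,\|\xi\|_2$ with $\xi\sim\mathcal{CN}(0,I_r)$. Since $\rho\ge Cr$, (F2) gives $\mathbb E(\Gamma_\ell-\eta\beta_\ell)_+^2\le\kappa^4\beta_\ell^2$. So the second term has expectation at most $2\sqrt r\,\kappa\le\eta$.

For the third term, (F2) and (3.4) yield
$$\mathbb E\max_i\|G_i\|\lesssim\frac{\|\beta\|_2}{\sqrt\rho}+\|\beta\|_\infty\sqrt{N+\log r}\lesssim\sqrt{\frac r\rho}+\sqrt{\frac{r\mu_h^2(N+\log r)}L}.$$
This is at most $\eta$ if the constant in the assumption is large enough. Thus $\mathbb E\Delta\le6\eta$.

As a function of the array $(c_{i\ell})$, the variable $\Delta$ has Lipschitz constant at most $\sup_{H\in\mathcal B}\big(\sum_\ell\beta_\ell^2|H|_\ell^2\big)^{1/2}$. This equals the supremum of the left side of (4.1) over $H\in\mathcal B$ and over deterministic arrays of Euclidean norm one. For such arrays, $\Gamma_\ell\le\sqrt{2/\rho}\,\beta_\ell$ by Cauchy–Schwarz, and $\|G_i\|\le\|\beta\|_\infty$. The Lipschitz constant is therefore at most $\max\{\sqrt{2/\rho},\|\beta\|_\infty\}$. Now (F2) and (3.4) finish the proof. ∎

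### 4.3 Proof of Lemma 3.6

Let $H=\hat X-X_0$ and $f=BHm$. Write $HQ=hv^*+M$ with $v\perp m$ and $M$ as in Lemma 3.4. Then
$$\mathcal A(H)_\ell=g_\ell f_\ell+u_\ell\,v^*c_\ell+\mathcal A(M)_\ell. \tag{4.2}$$
None of the events used below depends on $H$.

**Step 1: a bound for $d$.** The functional $gf'\mapsto\langle u,f'\rangle$ on the subspace $gV\subset\ell_1$ has norm at most $\lambda\mu/\sqrt L$. By the Hahn–Banach theorem it is represented by a vector $z$ with $\|z\|_\infty\le\lambda\mu/\sqrt L$. This vector depends only on $g$. Hence
$$\langle z,\mathcal A(H)\rangle=h^*Hm+\langle z,\mathcal A(HQ)\rangle .$$
By (F2), with probability at least $1-e^{-(K+N)}$, the matrix $\sum_\ell z_\ell b_\ell(Qc_\ell)^*$ has norm at most $C\|z\|_\infty\sqrt{K+N}$. Therefore
$$d\le2\lambda\mu\tau+C\lambda\mu\sqrt{(K+N)/L}\,\big(\|v\|_2+\|M\|_*\big). \tag{4.3}$$

**Step 2: a bound for $v$.** The set $I=\{\ell:|u_\ell|\ge1/(2\sqrt L)\}$ has $p\ge3L/(4\mu^2)$ elements. Let $W=\{(gf'/u)_I:f'\in V\}$, a subspace of dimension at most $K$ that depends only on $g$. We claim that, with probability at least $1-3e^{-cp}$,
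$$\inf_{w\in W}\sum_{\ell\in I}|v^*c_\ell-w_\ell|\ge\delta p\|v\|_2\qquad\text{for all }v\perp m, \tag{4.4}$$
where $\delta>0$ is a small absolute constant.

We use a volumetric argument. Work on the event that $v\mapsto(v^*c_\ell)_{\ell\in I}$ has norm at most $2\sqrt p$. If a unit vector $v$ and some $w\in W$ violate (4.4), then $\|w\|_1\le3p$. Take a $\delta$-net of the unit sphere of $m^\perp$, and a $\delta p$-net in $\ell_1$ of $\{w\in W:\|w\|_1\le3p\}$. There are at most $(9/\delta)^{2(K+N)}\le(9/\delta)^p$ pairs of net points, and for one of them the sum in (4.4) is at most $4\delta p$.

For a fixed pair, this happens with probability at most
$$e^{4p}\Big(\frac1\pi\int_{\mathbb C}e^{-|x|/\delta}dx\Big)^p=(2e^4\delta^2)^p .$$
A union bound proves the claim.

With probability at least $1-2e^{-cL}$, the matrix with columns $Qc_\ell$ has norm at most $2\sqrt L$. The singular value decomposition of $M$ and Cauchy–Schwarz then give $\|\mathcal A(M)\|_1\le2\sqrt L\|M\|_*$. Also $\|\mathcal A(H)\|_1\le2\sqrt L\,\tau$. Divide (4.2) by $u_\ell$ for $\ell\in I$ and apply (4.4). This yields
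$$\|v\|_2\le C\mu^2(\tau+\|M\|_*).$$

Insert this and $\|M\|_*\le d$ into (4.3). By the assumption on $L$, we get $d\le2\lambda\mu\tau+\frac12(\tau+d)$. Thus $d\le5\lambda\mu\tau$, and Lemma 3.4 finishes the proof. ∎

### 4.4 Proof of Lemma 3.7

The variables $E_\ell=-\log(1-e^{-|g_\ell|^2})$ are independent standard exponentials, and
$$e^{-E_\ell/2}\le\min\{1,|g_\ell|\}. \tag{4.5}$$
Let $T=\{f\in V:\|f\|_1=1\}$ and $S=\sup_{f\in T}\sum_\ell E_\ell|f_\ell|$. Jensen's inequality with the weights $|f_\ell|$ gives $\Lambda^2\le e^S$.

Put $\theta=(1+\delta)^{-3}\rho$. Subtracting an independent copy of $(E_\ell)$ shows that
$$\mathbb Ee^{\theta(S-1)}\le\mathbb E\exp\Big(\theta\sup_{f\in T}\sum_\ell\zeta_\ell|f_\ell|\Big), \tag{4.6}$$
where the $\zeta_\ell$ are independent and symmetric, and $|\zeta_\ell|$ is standard exponential.

**Step 1: a complex contraction principle.** We must remove the absolute values without losing a constant in the exponent. Let $x_0=6/\delta$. Let $w_\ell$ be independent, rotation invariant complex variables with modulus distributed as $(1+\delta)(x_0+E)$, where $E$ is standard exponential. We claim that replacing $\zeta_\ell|f_\ell|$ by $\operatorname{Re}(\bar w_\ell f_\ell)$, one index at a time, does not decrease the right side of (4.6).

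Condition on the other variables, and denote the sum of their terms by $\alpha(f)$. The function
$$\psi(w)=\exp\Big(\theta\sup_{f\in T}\big[\alpha(f)+\operatorname{Re}(\bar wf_\ell)\big]\Big)$$
is convex on $\mathbb C$. Subtract a supporting affine function at $0$ to obtain a convex $\psi_0\ge0$ with $\psi_0(0)=0$. Let $\bar\psi(R)$ be the mean of $\psi_0$ on the circle $|w|=R$. This function is convex and nondecreasing, and $\bar\psi(0)=0$.

For $x>0$, let $w_x$ maximize $\psi$ on $|w|=x$. The exponential in (4.6) equals $\psi(w_x)$ when $\zeta_\ell=x$. It is at most $\psi(-w_x)$ when $\zeta_\ell=-x$. Since $\psi_0$ is nonnegative and subharmonic, the Poisson formula gives $\psi_0(\pm w_x)\le\frac3\delta\bar\psi((1+\delta)x)$. The expectation over $\zeta_\ell$ is therefore at most
$$\psi(0)+\tfrac3\delta\,\mathbb E\bar\psi((1+\delta)E).$$
Use convexity on $\{E\le x_0\}$ and the memoryless property on $\{E>x_0\}$. This gives
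$$\mathbb E\bar\psi((1+\delta)E)\le\frac{\bar\psi((1+\delta)x_0)}{x_0}+e^{-x_0}\mathbb E\bar\psi(|w_\ell|)\le\frac\delta3\,\mathbb E\bar\psi(|w_\ell|).$$
Since $\psi(0)+\mathbb E\bar\psi(|w_\ell|)=\mathbb E\psi(w_\ell)$, the claim follows.

**Step 2: projection.** For $f\in T$ we have $\operatorname{Re}\langle w,f\rangle\le\|Pw\|_\infty$. Each $(Pw)_\ell$ is rotation invariant, so its phase is uniform and independent of its modulus. Hence
$$\mathbb Ee^{\theta(S-1)}\le\sum_\ell\mathbb Ee^{\theta|(Pw)_\ell|}\le C_\delta\sum_\ell\mathbb Ee^{(1+\delta)\theta\operatorname{Re}(Pw)_\ell}.$$
For $|t|\le(1+\delta)^{-2}$, Taylor expansion gives $\mathbb Ee^{\operatorname{Re}(tw_k)}\le e^{C_\delta|t|^2}$. By (2.2), the numbers $t_k=(1+\delta)\theta P_{\ell k}$ lie in this range and satisfy $\sum_k|t_k|^2\le\rho$. Thus $\mathbb Ee^{\theta S}\le C_\delta Le^{C_\delta\rho}$, and Markov's inequality finishes the proof. ∎

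### 4.5 Proof of Lemma 3.8

Regard $f\in V$ as an $L$-periodic trigonometric polynomial of type at most $\sigma=\pi/\rho$.

**Step 1: a mean value inequality.** For $R>0$, the function
$$F(w)=f\big(\sqrt{R^2+w^2}\big)\,f\big(-\sqrt{R^2+w^2}\big)$$
is entire, of type at most $2\sigma$, and bounded on $\mathbb R$. Moreover $F(iR)=f(0)^2$. Applying (F3) and substituting $x^2=R^2+w^2$, we find
$$\log|f(0)|\le\sigma R+\int_{|x|>R}\frac{R\,\log|f(x)|}{\pi|x|\sqrt{x^2-R^2}}\,dx .$$
The kernel is a probability density. Average over $R\in(0,a)$ with $a=s/\sigma$, and translate $f$. This gives
$$\log|f|\le\frac s2+\omega*\log|f|,\qquad\omega(x)=\frac{1-\sqrt{(1-a^2/x^2)_+}}{\pi a}. \tag{4.7}$$
The probability density $\omega$ is even and nonincreasing in $|x|$. It satisfies $\omega(x)\le\min\{1/(\rho s),\,a/(\pi x^2)\}$.

**Step 2: the random weight.** With $E_\ell$ as in (4.5), put $\xi(x)=E_\ell/2$ on $[\ell,\ell+1)$, extended periodically. For $x\in[t,t+1)$,
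$$\omega*\xi(x)\le\frac12\sum_{j\bmod L}p_jE_{t+j},\qquad p_j=\sum_{k\in\mathbb Z}\omega\big((|j+kL|-1)_+\big).$$
The properties of $\omega$ give $\sum_jp_j\le1+3/(\rho s)\le4$ and
$$p_j\le\frac1{\rho s}+\frac{Ca}{L^2}\le\frac{1+Cs^2/K^2}{\rho s}.$$
Let $\theta=(1-\delta)\rho s$. For $K\ge K_0(\delta)$ we have $\theta p_j\le1-\delta/2$. Therefore
$$\mathbb P\Big(\sum_jp_jE_{t+j}>s\Big)\le e^{-\theta s}\prod_j(1-\theta p_j)^{-1}\le e^{-\theta s+8\theta/\delta}.$$
By a union bound over $t$, we have $\omega*\xi\le s/2$ everywhere, outside an event of the probability stated in the lemma.

**Step 3: the sampling inequality.** On this event, (4.7) and Jensen's inequality give $|f|\le e^s\,\omega*(e^{-\xi}|f|)$. Integrate over a period and use $|f(x)|\le|f(\ell)|+\int_\ell^{\ell+1}|f'|$ on $[\ell,\ell+1)$. By (4.5) and (F3),
$$\|f\|_{L^1}\le e^s\big(\|gf\|_1+\sigma\|f\|_{L^1}\big).$$
Since $e^s\sigma\le1/2$, it follows that $\|f\|_{L^1}\le2e^s\|gf\|_1$. In the same way, $\|f\|_1\le(1+\sigma)\|f\|_{L^1}\le2\|f\|_{L^1}$. Thus $\Lambda\le4e^s$. ∎

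### 4.6 Proof of Lemma 3.9

We have $\rho\le cN$. By (F2) and a union bound, with the stated probability, every cyclic interval $J$ with at most $2001\bar\rho$ elements satisfies
$$\tfrac12\sqrt N\|v\|_2\le\Big\|\sum_{\ell\in J}v_\ell c_\ell\Big\|_2\le2\sqrt N\|v\|_2\qquad\text{for all }v\in\mathbb C^J .$$
Let $z$ satisfy (3.7), and let $Z=\max_t\|z_{t+I_0}\|_2$ be attained at $t$. Apply the second inequality in (3.7) to $f=\phi_n(\cdot-t)$, for which $\|f\|_2^2\le2\rho$. Use the lower bound above on the union of the blocks $t+I_j$ with $|j|\le1000$, and the upper bound on each remaining block. By (3.9),
$$\sqrt{2\rho}\ge\sqrt N\,Z\Big(\frac2{\pi^2}-2\sum_{|j|>1000}\frac{16}{j^2}\Big)\ge\frac{\sqrt N\,Z}{10}.$$
So $Z\le C\sqrt{\rho/N}$. The first inequality in (3.7) and Cauchy–Schwarz on each block now give (3.8). ∎

### 4.7 Proof of Lemma 3.10

Fix $\delta>0$, small in terms of $\varepsilon$. In this proof, $K$ is large and constants may depend on $\delta$, $\mu$ and the limit in (3.3). Put
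$$s=(\tfrac12+\delta)\log\log K,\quad D=2\lfloor(\tfrac12-3\delta)K\rfloor,\quad q=\lfloor\delta K\rfloor,\quad\sigma=\frac{\pi D}L,\quad a=\frac s\sigma\asymp s\rho .$$

**Step 1: a test function.** Let $T_D$ be the Chebyshev polynomial of degree $D$, and set
$$T(\ell)=T_D\Big(\frac{\cos(\pi\ell/L)}{\cos(\pi a/L)}\Big),\qquad f=T\phi_q .$$
Since $D$ is even, $T$ is an even trigonometric polynomial with frequencies $|k|\le D/2$. For $a<|\ell|\le L/2$ we have $|T(\ell)|\le1$. For $|\ell|\le a$, use the identity $\cos^2x-\cos^2y=\sin(y-x)\sin(y+x)$ and $\pi a/L=s/D$. This gives
$$1\le T(\ell)=\cosh\big(\sigma\sqrt{a^2-\ell^2}+O(s^3/K^2)\big). \tag{4.8}$$
In particular, $T\ge ce^s$ on $I_0$, and $\|f\|_1\le C\rho e^s$ by (3.9).

Let $\hat f(k)=\sum_\ell f(\ell)\cos(2\pi k\ell/L)$. If $|k|\le K/(4s)$, the cosine is at least $1/2$ for $|\ell|\le a$. Therefore, by (3.9),
$$\hat f(k)\ge c\rho e^s-L/q\ge c\rho e^s\qquad\text{for }|k|\le K/(4s).$$

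**Step 2: many translates correlate with $u$.** By (3.3) and the pigeonhole principle, there is an integer $|k_0|\le\delta K$ such that
$$\sum_{|k-k_0|\le K/(4s)}|h_k|^2\ge c/s .$$
The functions $f_t(\ell)=e^{2\pi ik_0\ell/L}f(\ell-t)$ have frequencies $|k|\le(\frac12-\delta)K$, so they lie in $V$. Put $\gamma_t=\sqrt L\,|\langle f_t,u\rangle|/(\rho e^s)$. Then $\gamma_t\le C$ because $\mu_h\le\mu$. Parseval's identity gives
$$\frac1L\sum_t\gamma_t^2=\frac1{\rho^2e^{2s}}\sum_k|h_k|^2\hat f(k-k_0)^2\ge\frac cs .$$
So $\gamma_t\ge c/\sqrt s$ for at least $cL/s$ indices. Among them choose a deterministic set $\mathcal T$ of at least $cK/s^2$ indices whose mutual cyclic distances exceed $2a$.

**Step 3: one translate meets a fade.** For $t\in\mathcal T$, let $\mathcal F_t$ be the event that $|g_{t+\ell}|\le1/T(\ell)$ for all $|\ell|\le a$. These events are independent. We have $\mathbb P(|g_\ell|\le1/T)\ge1/(2T^2)$ for $T\ge1$, and $\sum_{|\ell|\le a}\sqrt{a^2-\ell^2}\le\pi a^2/2+a$. Hence (4.8) gives
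$$-\log\mathbb P(\mathcal F_t)\le\pi\sigma a^2+O(s\rho)=\frac{s^2L}D+O(s\rho)\le\Big(\frac{(1+2\delta)^2}{1-6\delta}\Big(1-\frac\varepsilon4\Big)+o(1)\Big)\log K .$$
For small $\delta$ this is at most $(1-\varepsilon/8)\log K$. Since $|\mathcal T|=K^{1-o(1)}$, some $\mathcal F_t$ occurs with probability tending to one.

By (F2), also $\max_t\|g_{t+I_0}\|_2\le C\sqrt{\log K}$ with probability tending to one. On $\mathcal F_t$,
$$|(gf_t)_{t+\ell}|\le(1+|g_{t+\ell}|)\,\phi_q(\ell)\qquad\text{for all }\ell .$$
By (3.9), the sum in (3.8) for $f_t$ is then at most $C\sqrt{\log K}$. So (3.8) would imply
$$\frac{c\rho e^s}{\sqrt{sL}}\le C\sqrt{\frac{\rho\log K}N},\qquad\text{and hence}\qquad e^s\le C\sqrt{s\log K}.$$
This is false for large $K$, because $e^s=(\log K)^{1/2+\delta}$. ∎

## 5 Outlook

The results above leave several questions open.

1. **Sharp constants for Gaussian filters.** Theorem 3.3 gives only the order $(r+\log K)N$. For one user, the constant should reflect joint large deviations of the filter and the codeword. For many users, it is natural to ask whether the threshold agrees with that for Gaussian measurements.
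2. **Other delay profiles.** The lower bound in Theorem 3.2(ii) uses (3.3). We have not determined the threshold for filters that have no energy near the central tap.
3. **Other codes.** Our proofs use independent complex Gaussian rows. Real codes, as in [ARR14], and structured codes are not covered.
4. **Other algorithms.** The lower bounds concern the program (1.1), not identifiability. It would be interesting to know which reweighted or factorized methods are limited by the same fades.
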